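\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\calg{\mathcal{G}}
\def\calo{\mathcal{O}}
\def\mm{\mathfrak{m}}
\newcommand\Disc{\operatorname{Disc}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Primes that Detect Algebraic Concordance Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The order of a knot in Levine's algebraic concordance group is $1$, $2$, $4$ or infinite~\cite{le1,le2}. Signatures recognize infinite order. The finite orders are told apart by $p$--adic invariants, so one needs to know which primes to examine. Morita~\cite{mo} gave a finite list for order $4$. Livingston~\cite{li} shortened that list and gave one for order $2$, and Collins~\cite{co} conjectured that the primes dividing the determinant of the knot are always enough.

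Here we give the exact answer. For every Alexander polynomial we find all sets of primes that determine the algebraic order of the knots with that polynomial. The primes dividing the determinant need not be enough, but what they miss can be read from the Alexander module.

\vskip.1in
\noindent{\bf Background and Summary of Results}

Let $\calg^\zz$ be the algebraic concordance group of classical knots, and let $\calg_\ff$ be its counterpart over a field $\ff$. Throughout, $\Delta\in\zz[t]$ has degree $2g$ and satisfies $\Delta(t)=t^{2g}\Delta(t^{-1})$ and $\Delta(1)=1$. We write $\calg(\Delta)\subset\calg^\zz$ for the set of classes of nonsingular Seifert matrices $V$ with $\det(V-tV^t)=\Delta$. These are the classes of the knots with Alexander polynomial $\Delta$, and there is at least one~\cite{se}.

The main theorem of~\cite{li} says that a class of order $4$ has order $4$ in $\calg_{\qq_p}$ for some $p\equiv3\bmod4$ dividing $\Delta(-1)$. It also says that, if the irreducible symmetric factors of $\Delta$ have even exponent, a class of order $2$ is detected at a prime dividing $2\det(V)\Disc(\bar\Delta)$. Here $\bar\Delta$ is the product of the distinct irreducible factors of $\Delta$.

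Call a set $P$ of primes {\it sufficient} for $\Delta$ if every class of finite order in $\calg(\Delta)$ has the same order in $\prod_{p\in P}\calg_{\qq_p}$ as in $\calg^\zz$. The sufficient sets are described by a bipartite graph $\Gamma=\Gamma(\Delta)$.
\begin{itemize}
\item On one side, the vertices are the irreducible symmetric factors $\delta$ of $\Delta$ over $\qq$.
\item On the other side there is a vertex $*$, and a vertex $(p,\phi)$ for each prime $p$ and each monic irreducible symmetric factor $\phi$ of $\Delta$ mod $p$ with $\deg\phi\ge2$.
\item There is an edge $e=(p,\lambda)$, with {\it label} $p$, for each prime $p$ and each monic irreducible symmetric factor $\lambda$ of $\Delta$ over $\qq_p$. One end is the $\delta$ that $\lambda$ divides. The other end is $(p,\phi)$ if $\lambda$ mod $p$ is a power of $\phi$, and is $*$ if $\lambda$ mod $p$ is a power of $t+1$.
\end{itemize}
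Lemma~\ref{edges} shows that no other reduction occurs. The {\it exponent} of the edge $(p,\lambda)$ is the exponent of $\lambda$ in $\Delta$. The edge is {\it special} if its exponent is odd, $p\equiv3\bmod4$, and $\ord_p\lambda(-1)$ is odd. Two parallel edges count as a circuit. Only finitely many edges lie on circuits (Lemma~\ref{fourth}), so $b=\dim H_1(\Gamma;\zz/2\zz)$ is finite.

If $\Delta$ has a root of odd multiplicity on the unit circle, then $\calg(\Delta)$ has no class of finite order. Our main theorem covers every other polynomial.

\vskip.1in
\noindent{\bf Theorem A.} {\it Suppose that the roots of $\Delta$ on the unit circle have even multiplicity. Then $\calg(\Delta)$ contains exactly $2^b$ classes of finite order.
\begin{enumerate}
\item[(a)] If $\Gamma$ has a special edge, they all have order $4$. A set $P$ is sufficient if and only if it contains the label of a special edge.
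\item[(b)] If $\Gamma$ has no special edge and some $\delta$ has odd exponent, they all have order $2$. A set $P$ is sufficient if and only if it contains the label of an edge of odd exponent.
\item[(c)] If every $\delta$ has even exponent, one of them is trivial and the others have order $2$. A set $P$ is sufficient if and only if every circuit of $\Gamma$ has an edge with label in $P$.
\end{enumerate}}
\vskip.1in

Case (c) is the only one in which $\Delta$ does not already determine the order. Let $\Delta_s\in\zz[t]$ be the primitive polynomial that is the product of the distinct $\delta$.

\vskip.1in
\noindent{\bf Corollary B.} {\it In case {\rm(c)}, a class of finite order is trivial in $\calg_{\qq_p}$ unless $p$ divides $\Delta_s(-1)$ or $p^4$ divides $\Disc(\Delta_s)$. If $p^4$ is replaced by $p^5$, the resulting set of primes need not be sufficient.}
\vskip.1in

Collins's Conjectures 4.4.1 and 4.4.2, in the combined form of~\cite[Section 10.1]{co}, assert that the primes dividing the determinant $|\Delta(-1)|$ carry all the information needed to find the order. Section~\ref{examples} gives an $8\times8$ Seifert matrix for which this is false. In fact, any finite set of primes can be indispensable for knots of determinant one.

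\vskip.1in
\noindent{\bf Theorem C.} {\it For every finite set $P_0$ of primes there is a $\Delta$ as in case {\rm(c)}, with $\Delta(-1)=1$, for which $P$ is sufficient if and only if $P\supset P_0$.}
\vskip.1in

The next result is a valid substitute for the conjecture. Its proof gives a formula for the missing invariants.

\vskip.1in
\noindent{\bf Theorem D.} {\it If $p$ does not divide the determinant of a knot, then the class of the knot in $\calg_{\qq_p}$ depends only on its integral Alexander module.}
\vskip.1in

Several ingredients come from earlier work. The criterion for order $4$ in (a) is Levine's~\cite[Proposition 22]{le2}, with the primes restricted as in~\cite{li,mo}. Stoltzfus~\cite{st} computed the whole group $\calg^\zz$ using a localization exact sequence, and his coupling invariants record the interaction between different factors of $\Delta$. Our Lemma~\ref{lattice} is a form of the local part of that sequence; see also~\cite{bt}. Theorem~\ref{flows}, from which Theorem A follows, recasts his classification in terms of Gauss sums and refines it to a prescribed polynomial. Bayer-Fluckiger~\cite{bf1,bf2} links factors that share a symmetric factor mod $p$ in order to decide which signatures occur with a given polynomial. Her obstruction comes from the connected components of a graph closely related to $\Gamma$, whereas our question depends on the circuits. Analogues of Theorem D for the linking forms of branched covers are due to Feller and Lewark~\cite{fl} and Politarczyk~\cite{po}.

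\vskip.1in
\noindent{\bf Outline} Section~\ref{review} recalls the theory of isometric structures. Section~\ref{local} attaches an invariant in $\zz/4\zz$ to each edge of $\Gamma$, and Section~\ref{classes} determines which values occur. Theorem A and the first part of Corollary B are proved in Section~\ref{finite}, and Theorem D in Section~\ref{module}. Section~\ref{examples} contains the examples, which complete Corollary B and prove Theorem C. Section~\ref{high} extends Theorem A to the other odd dimensions. An appendix collects the standard facts about Gauss sums and norms that we use.

\section{Review of isometric structures}\label{review}

Let $\ff$ be a field of characteristic $0$. An {\it isometric structure} $(M,Q,T)$ over $\ff$ consists of a finite dimensional vector space, a nonsingular symmetric bilinear form, and an isometry having neither $1$ nor $-1$ as an eigenvalue. It is {\it Witt trivial} if $Q$ vanishes on an invariant subspace of half the dimension. The Witt classes form the group $\calg_\ff$. A nonsingular Seifert matrix $V$ gives the structure $(\qq^{2g},V+V^t,V^{-1}V^t)$. The following is from~\cite{le2}.

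\begin{theorem}\label{levine}
The maps $\calg^\zz\to\calg_\qq\to\calg_\rr\times\prod_p\calg_{\qq_p}$ are injective. For any isometric structure, $\det Q=\det(I-T)\det(I+T)$ modulo squares.
\end{theorem}

A polynomial $\lambda$ is {\it symmetric} if it is proportional to $t^{\deg\lambda}\lambda(t^{-1})$. Let $\lambda\in\ff[t]$ be irreducible and symmetric, with $\lambda(\pm1)\ne0$. Put $E_\lambda=\ff[t]/(\lambda)$ and let $\omega$ be the class of $t$. The rule $\bar\omega=\omega^{-1}$ defines a nontrivial involution of $E_\lambda$, with fixed field $F_\lambda$. For $a\in F_\lambda^*$, let $\langle a\rangle$ be the structure with
$$M=E_\lambda,\qquad Q(u,v)=\Tr_{E_\lambda/\ff}(a\bar uv),\qquad Tu=\omega u .$$
Up to isomorphism it depends only on $a$ modulo norms from $E_\lambda$. Orthogonal sums are written $\langle a_1,\dots,a_r\rangle$. The next result is contained in~\cite{le2,mi}.

\begin{theorem}\label{milnor}
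An isometric structure is the orthogonal sum of a Witt trivial structure and its $\lambda$--primary parts $M_\lambda$, where $\lambda$ is irreducible and symmetric. Its class is trivial if and only if the class of each $M_\lambda$ is. If $\lambda$ has exponent $m$ in the characteristic polynomial of $T$, then $M_\lambda$ is Witt equivalent to some $\langle a_1,\dots,a_r\rangle$ with $r\le m$ and $r\equiv m\bmod2$.
\end{theorem}

We say that a structure {\it has polynomial $\Delta$} if the characteristic polynomial of $T$ is proportional to $\Delta$. To recognize those that come from Seifert matrices, we follow Kervaire~\cite{ke} and set
$$x=(I-T)^{-1},\qquad w=2x-I,\qquad S(u,v)=Q(u,w^{-1}v).$$
The adjoint of $x$ with respect to $Q$ is $I-x$, so that of $w$ is $-w$. Hence $S$ is alternating, and
\begin{equation}\label{adj}
S(xu,v)=S(u,(I-x)v),\qquad q(u):=\tfrac12Q(u,u)=S(u,xu).
\end{equation}
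If the structure has polynomial $\Delta$, then $x$ has characteristic polynomial
$$f(X)=X^{2g}\Delta(1-X^{-1}).$$
This is a monic integer polynomial, and $f(1-X)=f(X)$. A {\it Seifert lattice} in a structure over $\qq$ or $\qq_p$ is an $x$--invariant lattice, over $\zz$ or $\zz_p$, that is self-dual for $S$.

\begin{lemma}\label{dictionary}
A rational structure with polynomial $\Delta$ is the structure of a Seifert matrix with Alexander polynomial $\Delta$ if and only if $M\otimes\qq_p$ contains a Seifert lattice for every $p$.
\end{lemma}

\begin{proof}
For the structure of $V$ we have $x=(V-V^t)^{-1}V$ and $S=V-V^t$, so $\zz_p^{2g}$ is a Seifert lattice.

Conversely, $M$ contains an $x$--invariant lattice because $f$ is monic and integral. This lattice is self-dual at all but finitely many primes. Replacing its completions at those primes by Seifert lattices gives a Seifert lattice in $M$. Let $V$ be the matrix of $S(u,xv)$ in a basis of it. By~\eqref{adj}, $V-V^t=S$, $V+V^t=Q$ and $V^{-1}V^t=T$. Thus $\det(V-tV^t)$ is proportional to $\Delta$, and both equal $1$ at $t=1$.
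\end{proof}

\section{The invariant of an edge}\label{local}

For an edge $e=(p,\lambda)$, write $E_e/F_e$ for the quadratic extension $E_\lambda/F_\lambda$ of local fields. Let $\nu_e$ be the normalized valuation of $F_e$, let $n_e$ be the order of its residue field, and let $d_e$ be the valuation of its different over $\qq_p$. We call $e$ ramified or unramified according as $E_e/F_e$ is. Put $\xi=(1-\omega)^{-1}$ and $\theta=2\xi-1$, so that $\bar\xi=1-\xi$ and $\bar\theta=-\theta$.

\begin{lemma}\label{edges}
Let $e=(p,\lambda)$ be an edge.
\begin{enumerate}
\item The elements $\xi$ and $\omega$ are units of $E_e$. The polynomial $\lambda$ lies in $\zz_p[t]$ and reduces mod $p$ to a power of an irreducible symmetric polynomial $\phi$.
\item Either $\deg\phi\ge2$ and $e$ is unramified, or $\phi=t+1$ and $p$ is an odd prime dividing $\Delta_s(-1)$.
\item The edge is ramified with $n_e\equiv3\bmod4$ if and only if $p\equiv3\bmod4$ and $\ord_p\lambda(-1)$ is odd.
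\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\xi$ and $\bar\xi$ are roots of $f$, so they are integral. They have the same valuation and their sum is $1$. Hence they are units, and so is $\omega=-\bar\xi/\xi$. Therefore $\lambda$ is integral and reduces to a power of the minimal polynomial $\phi$ of the residue of $\omega$. This gives (1).

Since $1-\omega$ is a unit, $\phi\ne t-1$. So if $\phi$ is linear, then $\phi=t+1$ and $p$ is odd; also $p$ divides $\Delta_s(-1)$, because $\lambda$ divides $\Delta_s$ in $\zz_p[t]$. Otherwise $\omega$ and $\omega^{-1}$ have different residues. The involution then acts nontrivially on the residue field, so $e$ is unramified.

For (3) we may assume that $p$ is odd. Since $E_e=F_e(\theta)$, the edge is ramified exactly when $\nu_e(\theta^2)$ is odd. Now $\lambda(-1)$ is the norm to $\qq_p$ of $1+\omega=\theta/\xi$, and $\theta\bar\theta=-\theta^2$. Thus $\ord_p\lambda(-1)=\nu_e(\theta^2)\log_pn_e$, and (3) follows.
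\end{proof}

\begin{lemma}\label{fourth}
If an edge with label $p$ lies on a circuit, then $p$ divides $\Delta_s(-1)$ or $p^4$ divides $\Disc(\Delta_s)$.
\end{lemma}

\begin{proof}
If the edge does not end at $*$, then two edges $(p,\lambda_1)$ and $(p,\lambda_2)$ end at the same vertex $(p,\phi)$. The finite ring $\zz_p[t]/(\lambda_1,\lambda_2)$ maps onto $\ff_p[t]/(\phi)$, so $p^2$ divides $\Res(\lambda_1,\lambda_2)$. Since $\lambda_1\lambda_2$ divides $\Delta_s$ in $\zz_p[t]$, the square of this resultant divides $\Disc(\Delta_s)$.
\end{proof}

Appendix~\ref{gauss} recalls the normalized Gauss sum $\gamma$ of a symmetric form over $\qq_p$. We apply it to the form $Q$ of an isometric structure.

\begin{theorem}\label{localthm}
Let $e=(p,\lambda)$ be an edge.
\begin{enumerate}
\item For $a,y\in F_e^*$ we have $\gamma\langle ya\rangle=\pm\gamma\langle a\rangle$, with the plus sign exactly when $y$ is a norm from $E_e$. If $e$ is unramified, then $\gamma\langle a\rangle=(-1)^{\nu_e(a)+d_e}$.
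\item Let $M$ be a structure over $\qq_p$ with characteristic polynomial $\lambda^m$. Then $\gamma(M)=\pm i$ if $m$ is odd, $p\equiv3\bmod4$ and $\ord_p\lambda(-1)$ is odd. Otherwise $\gamma(M)=\pm1$.
\item The class of such an $M$ is trivial if and only if $m$ is even and $\gamma(M)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the subscript $e$. On $\langle a\rangle$ we have $q(u)=\Tr_{F/\qq_p}(au\bar u)$. This is integral on the ring of integers $\calo_E$ whenever $\nu(a)+d\ge0$, and we compute $\gamma$ with that lattice.

\vskip.05in
\noindent{\bf Case I, $e$ unramified:} The norms are the elements of even valuation, so we may assume that $\nu(a)+d$ is $0$ or $1$. If it is $0$, then $\calo_E$ is self-dual and $\gamma=1$. If it is $1$, the dual lattice is $\pi^{-1}\calo_E$, where $\pi$ is a uniformizer of $F$. The Gauss sum is then $n^{-1}\sum\psi_0(z\bar z)$, where $z$ runs over the residue field of $E$ and $\psi_0(z)=\psi(\Tr_{F/\qq_p}(a\pi^{-2}z))$ is a nontrivial character of the residue field of $F$. By~\eqref{normsum}, $\gamma=-1$.

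\vskip.05in
\noindent{\bf Case II, $e$ ramified:} Here $p$ is odd, so $E=F(\sqrt\pi)$ for a uniformizer $\pi$ of $F$. Since $-\pi$ is a norm, we may assume that $\nu(a)+d=0$. The dual lattice is $\pi^{-1/2}\calo_E$. The Gauss sum is $n^{-1/2}\sum\psi_0(z^2)$, where $z$ runs over the residue field of $F$ and $\psi_0(z)=\psi(\Tr_{F/\qq_p}(-a\pi^{-1}z))$ is nontrivial. By~\eqref{quadsum}, $\gamma^2=(-1)^{(n-1)/2}$. The class of non-norms is represented by a unit with nonsquare residue, and multiplying $a$ by such a unit changes the sign of the sum.

\vskip.05in
This proves (1). By Theorem~\ref{milnor}, $M$ is Witt equivalent to some $\langle a_1,\dots,a_r\rangle$ with $r\equiv m\bmod2$. The two cases and Lemma~\ref{edges}(3) now give (2).

The conditions in (3) are clearly necessary. Suppose that they hold. By (1), $r$ and $\gamma(M)$ determine $a_1\cdots a_r$ modulo norms. So $\langle a_1,\dots,a_r\rangle$ has the same rank and determinant, as a hermitian form, as $\langle1,-1,\dots,1,-1\rangle$. The two are isomorphic by Theorem~\ref{norms}(1), and the second is Witt trivial.
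\end{proof}

The letter $\rho$ will denote a monic irreducible symmetric factor of $\Delta$ over $\rr$, and $m_\rho$ its exponent. These factors correspond to the conjugate pairs of roots on the unit circle.

\begin{definition}
Let $(M,Q,T)$ be a rational structure. For an edge $e=(p,\lambda)$, put $M_e=(M\otimes\qq_p)_\lambda$ and define $c_e\in\zz/4\zz$ by $\gamma(M_e)=i^{c_e}$. Let $s_\rho$ be half the signature of $(M\otimes\rr)_\rho$.
\end{definition}

These are additive Witt invariants. Over $\rr$, half the signature of $\langle a_1,\dots,a_r\rangle$ is the sum of the signs of the $a_j$, and this sum determines the Witt class. Applying Theorem~\ref{localthm} to differences and multiples of classes, and then Theorem~\ref{levine}, gives the following.

\begin{corollary}\label{orders}
Two classes in $\calg(\Delta)$ have the same image in $\calg_{\qq_p}$ if and only if their invariants $c_e$ agree on all edges with label $p$. The image of a class in $\calg_{\qq_p}$ has
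\begin{itemize}
\item order $4$ if some edge with label $p$ is special;
\item order $1$ if every edge with label $p$ has even exponent and $c_e=0$;
\item order $2$ otherwise.
\end{itemize}
A class has finite order if and only if all $s_\rho$ vanish, and its order is then the largest of these local orders.
\end{corollary}

\section{Classes with a given Alexander polynomial}\label{classes}

In this section we show that the $c_e$ form a $\zz/4\zz$--valued flow on $\Gamma$, with the signatures as sources, and that every such flow of the right parity occurs.

\begin{theorem}\label{flows}
The invariants $(s,c)$ define a bijection from $\calg(\Delta)$ to the set of families $s_\rho\in\zz$, $c_e\in\zz/4\zz$, with almost all $c_e$ equal to zero, such that:
\begin{enumerate}
\item $|s_\rho|\le m_\rho$ and $s_\rho\equiv m_\rho\bmod2$ for each $\rho$;
\item $c_e$ is odd if and only if $e$ is special;
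\item at each vertex $\delta$, the sum of the $c_e$ over the incident edges is $\sum_{\rho\mid\delta}s_\rho$ mod $4$;
\item at each vertex $(p,\phi)$, the sum of the $c_e$ over the incident edges is $0$.
\end{enumerate}
\end{theorem}

Condition (4) expresses integrality, as the next lemma shows. The prime $2$ needs no separate treatment.

\begin{lemma}\label{lattice}
A structure $(M,Q,T)$ over $\qq_p$ with polynomial $\Delta$ contains a Seifert lattice if and only if {\rm(4)} holds at every vertex $(p,\phi)$ belonging to the prime $p$.
\end{lemma}

\begin{proof}
The ring $R=\zz_p[X]/(f)$ acts on $M$ through $x$ and carries the involution $\bar X=1-X$. It is a product of local rings, one for each maximal ideal $\mm$, and every $R$--module splits accordingly. By~\eqref{adj}, $M_\mm$ is orthogonal to all summands of $M$ other than $M_{\bar\mm}$.

Call $\mm$ {\it unitary} if $\bar\mm=\mm$ and the involution of $R/\mm$ is nontrivial. The substitution $t=1-X^{-1}$ matches the unitary ideals with the vertices $(p,\phi)$. For such an $\mm$, the symmetric primary parts of $M_\mm$ are the $M_e$ with $e$ incident to $(p,\phi)$. So condition (4) at this vertex says that $\gamma(M_\mm)=1$.

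Let $L$ be any lattice that is maximal among the $x$--invariant lattices on which $S$ is integral. Let $L^*$ be its dual with respect to $S$. Then $G=L^*/L$ is a finite $R$--module, and $S$ induces an alternating pairing $G\times G\to\qq_p/\zz_p$. By maximality, this pairing vanishes on no nonzero submodule.

It follows that $G_\mm=0$ if $\bar\mm\ne\mm$. Suppose that $\bar\mm=\mm$. If $\mm^jG_\mm=0$ with $j\ge2$, then the pairing vanishes on $\mm^{j-1}G_\mm$, which must therefore be zero. So $G_\mm$ is a vector space over $k=R/\mm$. If the involution of $k$ is trivial, then $2X=1$ in $k$ and $k=\ff_p$. Every $\ff_p$--line is then a submodule on which the pairing vanishes, so again $G_\mm=0$.

Now let $\mm$ be unitary, and let $k_0\subset k$ be the fixed field. On $G_\mm$ we can write $pS=\Tr_{k/\ff_p}\circ h$ for a unique skew-hermitian form $h$, linear in its second variable. The hermitian form $h'=(X-\bar X)h$ is anisotropic. Since $k$ is finite, $\dim_kG_\mm\le1$.

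The element $2X-1=X-\bar X$ is not in $\mm$, so $w$ is an automorphism of $L_\mm$. Hence $L^*_\mm$ is also the dual of $L_\mm$ with respect to $Q$. By~\eqref{adj}, $q$ is integral on $L_\mm$, and on $G_\mm$ it satisfies
$$p\,q(u)=\Tr_{k/\ff_p}\bigl(Xh(u,u)\bigr)=\Tr_{k_0/\ff_p}h'(u,u).$$
Formula~\eqref{normsum} now gives $\gamma(M_\mm)=(-1)^{\dim_kG_\mm}$.

Thus $L$ is self-dual if and only if $\gamma(M_\mm)=1$ for all unitary $\mm$. Maximal lattices exist, and a Seifert lattice is maximal, so the lemma follows.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{flows})]
The irreducible factors of $\delta$ over the completions of $\qq$ correspond to the places of $E_\delta$, and the symmetric ones to the places fixed by the involution. So the edges at $\delta$ are the finite places of $F_\delta$ that do not split in $E_\delta$, and the $\rho$ dividing $\delta$ are the infinite places that do not split.

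\vskip.05in
\noindent{\bf Necessity:} By Theorem~\ref{localthm}(1), a structure $\langle a\rangle$ with $a\in F_\delta^*$ has $c_e=0$ for almost all $e$. By Theorem~\ref{milnor}, the same is true of every class in $\calg(\Delta)$, and (1) holds. Condition (2) is Theorem~\ref{localthm}(2). Condition (3) is Milgram's formula (Theorem~\ref{milgram}) for the rational form $M_\delta$. Condition (4) follows from Lemmas~\ref{dictionary} and~\ref{lattice}.

\vskip.05in
\noindent{\bf Injectivity:} Two classes with the same invariants agree in $\calg_\rr$ and in every $\calg_{\qq_p}$. They are equal by Theorem~\ref{levine}.

\vskip.05in
\noindent{\bf Surjectivity:} Let $(s,c)$ satisfy the conditions, and fix a $\delta$, of exponent $m$. By (1) and weak approximation, there are $a_1,\dots,a_m\in F_\delta^*$ whose signs at each $\rho$ dividing $\delta$ add up to $s_\rho$. Let $c'_e$ be the invariants of $\langle a_1,\dots,a_m\rangle$ on the edges at $\delta$. They satisfy (2) and (3) at $\delta$, for the reasons just given. Hence $c_e-c'_e$ equals $2$ on a finite set $Z$ of these edges and $0$ on the rest, and $|Z|$ is even. By Theorem~\ref{norms}(2), some $y\in F_\delta^*$ fails to be a local norm exactly at the places in $Z$. In particular, $y$ is positive at each $\rho$ dividing $\delta$. By Theorem~\ref{localthm}(1), the structure $M_\delta=\langle ya_1,a_2,\dots,a_m\rangle$ has the required invariants at $\delta$.

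The nonsymmetric irreducible factors of $\Delta$ have product proportional to $t^{\deg\mu}\mu(t)\mu(t^{-1})$ for some $\mu\in\qq[t]$. Let $M$ be the sum of the $M_\delta$ and the hyperbolic structure on $\qq[t]/(\mu)$ and its dual. Then $M$ has polynomial $\Delta$ and invariants $(s,c)$. By (4) and Lemmas~\ref{lattice} and~\ref{dictionary}, it represents a class in $\calg(\Delta)$.
\end{proof}

\begin{corollary}\label{torsor}
If a class in $\calg(\Delta)$ has invariants $(s,c)$, then the classes in $\calg(\Delta)$ with the same signatures are exactly those with invariants $(s,c+2z)$, for $z\in H_1(\Gamma;\zz/2\zz)$. The map $\calg(\Delta)\to\calg_\rr\times\prod_{p\in P}\calg_{\qq_p}$ is injective if and only if every circuit has an edge with label in $P$.
\end{corollary}

\begin{proof}
By (2), any other solution has the form $c+2z$ for a finite mod $2$ chain $z$. Conditions (3) and (4) hold for it if and only if $\partial z$ is supported at $*$. A boundary has an even number of points, so this means that $\partial z=0$. The second statement follows from Corollary~\ref{orders}, since a circuit is a cycle and every nonzero cycle contains a circuit.
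\end{proof}

\section{Classes of finite order}\label{finite}

We now prove Theorem A. If some $m_\rho$ is odd, then $s_\rho\ne0$ for every class, and there are no classes of finite order. Assume that all $m_\rho$ are even.

We first construct one class of finite order. Take any class in $\calg(\Delta)$ and reduce conditions (3) and (4) of Theorem~\ref{flows} modulo $2$. Since the $s_\rho$ are even, each vertex other than $*$ meets an even number of special edges. There are finitely many special edges, so the same holds at $*$. The special edges therefore form a union of edge-disjoint circuits, and these have even length because $\Gamma$ is bipartite. Let $c^0$ be alternately $1$ and $-1$ around each of these circuits, and $0$ on all other edges. Then $(0,c^0)$ satisfies (1)--(4).

By Corollaries~\ref{orders} and~\ref{torsor}, the classes of finite order are those with invariants $(0,c^0+2z)$, for $z\in H_1(\Gamma;\zz/2\zz)$. There are $2^b$ of them. In each of the three cases, their local orders are given by Corollary~\ref{orders}.

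\subsection{A special edge}
Every one of these classes has order $4$ in $\calg_{\qq_p}$ if $p$ is the label of a special edge, and order at most $2$ otherwise. This proves (a).

\subsection{No special edge, and an odd exponent}
Every class of finite order has order at most $2$, and is nontrivial because some $\delta$ has odd exponent. If $p$ is the label of an edge of odd exponent, all these classes are nontrivial at $p$. Here $c^0=0$, and the class with invariants $(0,0)$ is trivial at every other prime. This proves (b).

\subsection{All exponents even}
Again $c^0=0$. The class with invariants $(0,2z)$ is nontrivial at $p$ exactly when the cycle $z$ contains an edge with label $p$. It is trivial if $z=0$ and has order $2$ otherwise. So $P$ is sufficient if and only if every nonzero cycle, or equivalently every circuit, has an edge with label in $P$. This proves (c) and completes the proof of Theorem A.

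Every edge of a cycle lies on a circuit, so Lemma~\ref{fourth} gives the first statement of Corollary B. That lemma also shows that all circuits can be found by factoring $\Delta_s$ over $\qq_p$ for the primes listed in the corollary.

\section{Primes that do not divide the determinant}\label{module}

Let $V$ represent a class in $\calg(\Delta)$. Its Alexander module $A$ is the cokernel of $tV-V^t$ over $\zz[t^{\pm1}]$. Let $\delta$ have exponent $m$, and recall that $\xi=(1-\omega)^{-1}$ is an algebraic integer in $E_\delta$. With $x=(V-V^t)^{-1}V$, the matrix
$$N=(x-\xi I)^m$$
has rank $2g-m$. Let $\mathfrak a_\delta$ be the ideal generated by its minors of size $2g-m$ in the ring of integers of $E_\delta$. For an unramified edge $e$ at $\delta$, we write $\nu_e$ also for the normalized valuation of $E_e$.

\begin{theorem}\label{ideal}
Let $e$ be an unramified edge at $\delta$. Then $\nu_e(\mathfrak a_\delta)$ depends only on the module $A$, and
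$$c_e=2\bigl(\nu_e(\mathfrak a_\delta)+m\kappa_e\bigr)\in\zz/4\zz,$$
where the integer $\kappa_e$ depends only on $\Delta$ and $e$.
\end{theorem}

\begin{proof}
Let $\calo$ be the ring of integers of $E_e$, put $W=\calo^{2g}$, and let $\ell$ denote length over $\calo$. The Smith normal form shows that $\nu_e(\mathfrak a_\delta)$ is the length of the torsion submodule of $W/NW$. By Lemma~\ref{edges}, $t$ and $1-t$ are units in $B=\calo[t]/(t-\omega)^m$, and setting $X=(1-t)^{-1}$ identifies $B$ with $\calo[X]/(X-\xi)^m$. Since $(V-V^t)^{-1}(tV-V^t)=I-(1-t)x$, the module $A\otimes_{\zz[t^{\pm1}]}B$ is the cokernel of $XI-x$ on $B^{2g}$. This is $W/NW$, which proves the first claim.

For a structure $M$ over $\qq_p$, extend $Q$ bilinearly to $M\otimes E_e$ and let the involution act on the scalars. Then $H(u,v)=Q(\bar u,v)$ is a nonsingular hermitian form on the generalized $\xi$--eigenspace of $x$. Norms have even valuation, so $\nu_e(\det H)$ is well defined mod $2$. It is additive. It vanishes on Witt trivial structures, for which $H$ is zero on a subspace of half the dimension. For $M=\langle a\rangle$, the eigenspace is spanned by the idempotent $\epsilon\in E_e\otimes E_e$ that corresponds to the multiplication map, and $H(\epsilon,\epsilon)=a$. Theorems~\ref{milnor} and~\ref{localthm}(1) therefore give
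\begin{equation}\label{cdet}
c_e=2\bigl(\nu_e(\det H)+md_e\bigr).
\end{equation}

We compute $\det H$ in a basis $u_1,\dots,u_m$ of the direct summand $U=\ker N$ of $W$. Let $J\subset W$ be the saturation of $NW$. Then $U\cap J=0$ and $\ell(J/NW)=\nu_e(\mathfrak a_\delta)$. By~\eqref{adj}, the adjoint of $N$ with respect to $S$ is $\pm\bar N$, so $J$ is the annihilator of $\bar U$. Since $S$ is unimodular, it identifies $W/J$ with the dual of $\bar U$. Hence
$$\nu_e\bigl(\det S(\bar u_j,u_k)\bigr)=\ell\bigl(W/(U+J)\bigr)=\ell\bigl(W/(U+NW)\bigr)-\nu_e(\mathfrak a_\delta).$$
Write $f=(X-\xi)^mf_1$. The determinant of $N$ on $W/U$ is $\pm f_1(\xi)^m$, so the last length is $m\nu_e(f_1(\xi))$. Finally, $H(u,v)=S(\bar u,wv)$, and $w$ has determinant $\theta^m$ on $U$. Thus
$$\nu_e(\det H)=m\nu_e(\theta f_1(\xi))-\nu_e(\mathfrak a_\delta).$$
By~\eqref{cdet}, the theorem holds with $\kappa_e=\nu_e(\theta f_1(\xi))+d_e$.
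\end{proof}

The module $A$ determines $\Delta$. If $p$ does not divide $\Delta(-1)$, all edges with label $p$ are unramified. So Theorem D follows from Theorem~\ref{ideal} and Corollary~\ref{orders}. When $m$ is even the term $\kappa_e$ drops out, and we obtain the following test.

\begin{corollary}
Suppose that $V$ has finite order and that every $\delta$ has even exponent. Then $V$ is algebraically slice if and only if it is trivial in $\calg_{\qq_p}$ for each $p$ dividing $\Delta(-1)$ and, for each $\delta$, every prime of $E_\delta$ that is inert over $F_\delta$ has even exponent in $\mathfrak a_\delta$.
\end{corollary}

\section{Examples}\label{examples}

\subsection{The determinant is not enough}
Let $\Delta=\delta_1^2\delta_2^2$, where
$$\delta_1=t^2-3t+1,\qquad\delta_2=7t^2-15t+7.$$
The determinant is $5^2\cdot29^2$, and there are no roots on the unit circle. The edges ending at $*$ are one from $\delta_1$ with label $5$ and one from $\delta_2$ with label $29$. A quadratic factor has at most one edge with a given label. Since $\delta_2-7\delta_1=6t$, the two factors can share a vertex $(p,\phi)$ only if $p$ is $2$ or $3$, and they do share $(2,t^2+t+1)$ and $(3,t^2+1)$. So there are three paths from $\delta_1$ to $\delta_2$, and $b=2$. The three nontrivial classes in $\calg(\Delta)$ are detected at exactly the following sets of primes:
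$$\{2,3\},\qquad\{2,5,29\},\qquad\{3,5,29\}.$$

The first class has order $2$ and is trivial over $\rr$, $\qq_5$ and $\qq_{29}$. Since $\Disc(\Delta_s)=2^4\cdot3^4\cdot5\cdot29$, it also proves the second statement of Corollary B. It is represented by
$$V=\begin{pmatrix}0&1&1&0\\1&0&0&1\\0&0&-1&-4\\0&0&-4&-9\end{pmatrix}\oplus\begin{pmatrix}1&1\\0&-1\end{pmatrix}\oplus\begin{pmatrix}1&1\\0&-7\end{pmatrix}.$$

This can be checked without the graph. The spaces $M_{\delta_1}$ and $M_{\delta_2}$ are the eigenspaces of $x^2-x$ for the eigenvalues $1$ and $7$. In the first block they contain $(1,-3,0,0)$ and $(1,3,0,0)$, on which $q$ takes the values $-6$ and $6$. Hence $M_{\delta_1}=\langle-6,1\rangle$ over $\qq(\sqrt5)$, and $M_{\delta_2}=\langle6,1\rangle$ over $\qq(\sqrt{29})$. The structure $\langle a,1\rangle$ is trivial exactly when $-a$ is a norm. The Hilbert symbols $(6,5)_p$ and $(-6,29)_p$ equal $-1$ precisely for $p=2,3$.

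No example in case (c) has smaller degree. A circuit that avoids $*$ has two edges at one vertex $(p,\phi)$, which forces $\deg\Delta_s\ge4$ and $\deg\Delta\ge8$.

\subsection{Proof of Theorem C}
We use the standard description of the cyclotomic polynomial $\Phi_n$ at a prime $p$. Write $n=p^jn'$ with $p\nmid n'$. Reduction matches the irreducible factors of $\Phi_n$ over $\qq_p$ bijectively with those of $\Phi_{n'}$ over $\ff_p$, whose roots have order $n'$. Their number is the index of the subgroup generated by $p$ in $(\zz/n'\zz)^*$, and they are symmetric exactly when that subgroup contains $-1$. Consequently, a vertex $(p,\phi)$ is joined to $\Phi_n$ by at most one edge. It can be joined to two cyclotomic polynomials only if the ratio of their indices is a power of $p$.

For a fixed prime $p$, the numbers $p^r+1$ have arbitrarily many odd prime factors. Indeed, if $a\ge3$, then $a^2-a+1$ is odd, exceeds $3$ and is not divisible by $9$, and its greatest common divisor with $a+1$ divides $3$. So $a^3+1$ has more odd prime factors than $a+1$.

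Write $P_0=\{p_1,\dots,p_k\}$. Let $n_j$ be a product of $3j$ distinct odd primes that divides some $p_j^r+1$, and put
$$\Delta=\prod_{j=1}^k\bigl(\Phi_{n_j}\Phi_{p_jn_j}\bigr)^2.$$
Each index has at least three prime factors, so $\Delta(1)=\Delta(-1)=1$ and no edge ends at $*$. The indices are squarefree, with $3j$ or $3j+1$ prime factors. Hence the only pairs of them whose ratio is a prime power are the pairs $\{n_j,p_jn_j\}$.

The subgroup generated by $p_j$ in $(\zz/n_j\zz)^*$ contains $-1$. Its index $r_j$ is at least $2$, because $(\zz/n_j\zz)^*$ is not cyclic. So $\Phi_{n_j}$ and $\Phi_{p_jn_j}$ are joined by $r_j\ge2$ paths of length two, all of whose edges have label $p_j$, and no other edge of $\Gamma$ lies on a circuit. Thus each circuit carries a single label, which lies in $P_0$, and each prime of $P_0$ occurs in this way. Theorem C follows from Theorem A(c).\qed

\subsection{An odd exponent}
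In case (b), the divisors of $2\det(V)\Disc(\bar\Delta)$ need not be sufficient. Let
$$\Delta=626t^4-2550t^3+3849t^2-2550t+626.$$
The roots of $f$ are $\frac12(1\pm\sqrt{97})\pm i$. So $\Delta$ is irreducible, with field $\qq(\sqrt{97},i)$, and the involution changes the signs of both $\sqrt{97}$ and $i$. We have
$$\Delta(-1)=101^2,\qquad\det V=2\cdot313,\qquad\Disc(\Delta)=2^4\cdot97^2\cdot101^2.$$
The number $97$ is a square in $\rr$ and $\qq_2$, and $-1$ is a square in $\qq_{97}$, $\qq_{101}$ and $\qq_{313}$. Over none of these fields does $\Delta$ have an irreducible symmetric factor. Every knot with this polynomial therefore has algebraic order $2$ but is trivial at these four primes. Thus the hypothesis of even exponents, which is present in~\cite[Theorem 4.1]{li}, is also needed in the summary of that result in the introduction of~\cite{li}.

\subsection{Knots with 12 crossings}
Among the knots of finite algebraic order treated in~\cite[Section 5]{li} by computing with Seifert matrices are $12_{a169}$, $12_{n224}$ and $12_{n681}$. Each has a single $\delta$, of exponent $2$; these are $2t^2-3t+2$, $t^2-t+1$ and $\Phi_{10}$. Their discriminants are $-7$, $-3$ and $125$, and in each case exactly one edge ends at $*$. By the proof of Lemma~\ref{fourth}, no vertex $(p,\phi)$ meets two edges. So $b=0$, and every knot of finite algebraic order with one of these three Alexander polynomials is algebraically slice.

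For $12_{a990}$ the polynomial is $(t^2-t+1)^2(t^2-3t+1)^2$. Its graph has one circuit, with labels $2,2,3,5$. Any one of the primes $2$, $3$, $5$ is sufficient.

\section{Knots of higher dimension}\label{high}

The results above apply as they stand to knots $S^{2n-1}\subset S^{2n+1}$ with $n$ odd. For $n$ even, Seifert matrices satisfy $\det(V+V^t)=\pm1$, and the normalized Alexander polynomial is $\Delta=\det(V+tV^t)/\det(V+V^t)$. The associated structure has $Q=V+V^t$ and $T=-V^{-1}V^t$, and Theorem~\ref{levine} holds for the Witt group of these matrices~\cite{le2}.

Let $\Delta$ be the polynomial of some nonsingular matrix of this kind, and let $\calg^+(\Delta)$ be the set of classes of all such matrices with polynomial $\Delta$. Form $\Gamma^+$ from $\Gamma$ by replacing $*$ with one vertex $(p,t+1)$ for each $p$ dividing $\Delta(-1)$. An edge with label $p$ that ended at $*$ now ends at $(p,t+1)$.

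\begin{theorem}
Theorem~\ref{flows}, Corollary~\ref{torsor} and Theorem A hold for $\calg^+(\Delta)$ and $\Gamma^+$, with condition {\rm(4)} imposed at the new vertices as well.
\end{theorem}

\begin{proof}
Keep $x=(I-T)^{-1}$, which now equals $(V+V^t)^{-1}V$, but take $S=Q$. Both identities in~\eqref{adj} still hold. So does Lemma~\ref{dictionary}: the matrix $V$ of $S(u,xv)$ now satisfies $V+V^t=Q$ and $-V^{-1}V^t=T$.

In the proof of Lemma~\ref{lattice} the pairing on $G$ becomes symmetric. For unitary $\mm$ the form $h$ is hermitian, and the argument goes through with $h'=h$. The only other change is at the ideal $\mm=(p,2X-1)$, with $p$ odd, which corresponds to $(p,t+1)$. There $G_\mm$ is an anisotropic quadratic space over $\ff_p$, so its dimension is at most $2$.

The number $|\Delta(-1)|$ is the determinant of a skew-symmetric integer matrix, so it is a square. By Theorem~\ref{levine}, $\ord_p\det Q$ is even for every structure with polynomial $\Delta$. Hence $|G|$ is an even power of $p$. The unitary summands of $G$ have even dimension over $\ff_p$, so $G_\mm$ has dimension $0$ or $2$. An anisotropic plane is the norm form of $\ff_{p^2}$, and by~\eqref{normsum} it gives $\gamma(M_\mm)=-1$. Thus $G_\mm=0$ if and only if $\gamma(M_\mm)=1$, which is condition (4) at $(p,t+1)$.

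This proves Lemma~\ref{lattice} for $\Gamma^+$. The proofs of Theorem~\ref{flows}, Corollary~\ref{torsor} and Theorem A now apply, with the steps concerning $*$ omitted.
\end{proof}

\appendix
\section{Background: Gauss sums and norms}\label{gauss}

Identify $\qq_p/\zz_p$ with the $p$--primary part of $\qq/\zz$, and put $\psi(r)=e^{2\pi ir}$. Let $Q$ be a nonsingular symmetric form on a vector space $M$ over $\qq_p$, and let $q(u)=\frac12Q(u,u)$. Choose a lattice $L$ with $q(L)\subset\zz_p$, let $L^\#$ be its dual with respect to $Q$, and set
$$\gamma(M)=|L^\#/L|^{-1/2}\sum_{u\in L^\#/L}\psi(q(u)).$$
This invariant is also known as the Weil index. For the following, see~\cite[Appendix 4]{mh} and~\cite[Chapter 5]{sch}.

\begin{theorem}\label{milgram}
The number $\gamma(M)$ is independent of $L$, is multiplicative on orthogonal sums, and equals $1$ on Witt trivial forms. For a rational form $M$ of signature $\sigma$, almost all $\gamma(M\otimes\qq_p)$ equal $1$, and Milgram's formula holds:
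$$\prod_p\gamma(M\otimes\qq_p)=e^{2\pi i\sigma/8}.$$
\end{theorem}

Let $k_0$ be a field with $n$ elements, $k$ its quadratic extension, and $\psi_0$ a nontrivial additive character of $k_0$. Each element of $k_0^*$ is the norm of $n+1$ elements of $k$, so
\begin{equation}\label{normsum}
\sum_{z\in k}\psi_0(z\bar z)=1-(n+1)=-n.
\end{equation}
For $n$ odd, the classical quadratic Gauss sum satisfies
\begin{equation}\label{quadsum}
\Bigl(\sum_{z\in k_0}\psi_0(z^2)\Bigr)^2=(-1)^{(n-1)/2}n,
\end{equation}
and it changes sign when $z^2$ is replaced by $yz^2$ with $y$ a nonsquare.

The last two facts can be found in~\cite[Chapter 10]{sch} and~\cite[71:19 and 71:19a]{om}, respectively.

\begin{theorem}\label{norms}
Let $E/F$ be a quadratic extension of fields.
\begin{enumerate}
\item If $F$ is a finite extension of $\qq_p$, the norms have index $2$ in $F^*$. A nonsingular hermitian form over $E$ is determined by its rank and its determinant modulo norms.
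\item If $F$ is a number field and $Z$ consists of an even number of places of $F$, none of which splits in $E$, then some element of $F^*$ fails to be a local norm exactly at the places in $Z$.
\end{enumerate}
\end{theorem}

\end{document}
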